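\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
{\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}}
\newcommand{\rb}{\mathbb{R}}
\newcommand{\cb}{\mathbb{C}}
\newcommand{\zb}{\mathbb{Z}}
\newcommand{\nl}{\mathcal{N}}
\newcommand{\xl}{\mathcal{X}}
\newcommand{\yl}{\mathcal{Y}}
\newcommand{\undl}{\underline}

\begin{document}

\title[Reduction of Welschinger invariants to genus zero]
{Real surgeries and the reduction of higher genus Welschinger invariants to genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding's genus decreasing formula applies to real del Pezzo surfaces of degree at least $2$ when a spherical component carries exactly one point constraint. For the usual Welschinger signs, we prove it in every degree and for any number of points on the sphere. We also show that these higher genus invariants do not depend on the distribution of the real points, and we express them by genus zero invariants whenever at least one point is real.
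\end{abstract}

\maketitle

\section{Introduction}

Let $(Y,\tau_Y)$ be a real del Pezzo surface. Suppose that, after a real deformation, $Y$ is a fiber of a real family of del Pezzo surfaces whose central fiber has one node, with local equation
$$
x_1^2+x_2^2\pm x_3^2=\lambda .
$$
A real fiber $X$ on the other side of $\lambda=0$ is obtained from $Y$ by a \textit{real surgery} along the vanishing sphere $S$. We write $Y\xrightarrow{S}X$ if $\chi(\rb Y)=\chi(\rb X)+2$. Such a surgery can lower the number of real components in two ways. Either $S$ is a component of $\rb Y$, and it disappears in $\rb X$. Or $S$ meets $\rb Y$ in two points lying on distinct components $A$ and $B$, which merge into a component $A\#B$ of $\rb X$. In the second case we call $S$ a \textit{bridge} between $A$ and $B$.

Let $\undl L=(L_0,\ldots,L_g)$ be distinct components of $\rb Y$, with union $L$. Extending Welschinger's construction \cite{wel}, Shustin \cite{shu} defined an invariant $W_{Y,\undl L,F}(d,\undl r)$. It is a signed count of real curves of genus $g$ and class $d$ through $r_i$ points of $L_i$ and some pairs of conjugate points. The signs depend on a $\tau_Y$-invariant class $F\in H_2(Y\setminus L;\zb/2\zb)$. We call the data $(\undl L,F,d,\undl r)$ \textit{admissible} when the invariant is defined (see Section \ref{sec:inv}), and put $|\undl r|=r_0+\cdots+r_g$. We call $F$ \textit{standard} if it is a sum of components of $\rb Y\setminus L$. This includes the two usual choices, $F=0$ and $F=[\rb Y\setminus L]$.

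In genus zero, the effect of a real surgery was studied by Brugall\'e--Puignau \cite{bp}, Itenberg--Kharlamov--Shustin \cite{iks2} and Brugall\'e \cite{bru1}, through real versions of the Abramovich--Bertram--Vakil formula \cite{ab,vak}. By merging all real components, Brugall\'e \cite{bru2} proved that genus zero invariants depend only on the number of real points and on homological data. He raised the question of a higher genus analogue in \cite[Remark 1.4]{bru2}. Shustin \cite[Section 3]{shu} had proved independence of $\undl r$ for $g=1$, degree at least $2$ and totally real configurations, together with partial statements for certain sums of invariants of genus $2$ and $3$. Ding \cite[Theorem 1.1]{ding} discovered formula \eqref{eq:gdf} below, and proved it in degree at least $2$ when $r_g=1$.

Our first result removes both of Ding's restrictions.

\begin{thm}\label{thm:gdf}
Let $Y\xrightarrow{S}X$ be a real surgery of del Pezzo surfaces of any degree. Let $(\undl L,F,d,\undl r)$ be admissible on $Y$, with $g\geq1$ and $L_g=S$. Put
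$$
\undl L'=(L_0,\ldots,L_{g-1}),\qquad \undl r'=(r_0,\ldots,r_{g-2},\,r_{g-1}+r_g-1).
$$
If $F$ is standard, then for every value of $r_g$
\begin{equation}\label{eq:gdf}
W_{Y,\undl L,F}(d,\undl r)=\sum_{k\geq1}(-1)^{k-1}k^2\,W_{X,\undl L',F}(d-k[S],\undl r').
\end{equation}
For arbitrary $F$, the formula holds if $r_g=1$, or if $F$ is orthogonal to a bridge between $L_{g-1}$ and $L_g$.
\end{thm}

Some condition on $F$ is necessary when $r_g>1$, as Example \ref{exa:sharp} shows. Theorem \ref{thm:gdf} rests on the next statement, which answers Brugall\'e's question for del Pezzo surfaces when there is a real point constraint.

\begin{thm}\label{thm:indep}
Let $Y$ be a real del Pezzo surface, and consider admissible data with $g\geq1$.
\begin{enumerate}
\item If $F$ is standard, then $W_{Y,\undl L,F}(d,\undl r)$ depends on $\undl r$ only through $|\undl r|$.
\item The number $W_{Y,\undl L,[\rb Y\setminus L]}(d,\undl r)$ depends only on $Y$, $g$, $d$ and $|\undl r|$.
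\item Write $Y$ as a real blow-up of a minimal real surface $Y_0$. If $|\undl r|>0$, the number in (2) does not depend on which components of $\rb Y_0$ carry the blown-up real points.
\end{enumerate}
\end{thm}

Since the distribution of the points is now arbitrary, the genus can be lowered all the way to zero. There the invariants are known, see \cite{bru1,bru2}.

\begin{thm}\label{thm:zero}
Let $(\undl L,F,d,\undl r)$ be admissible on a real del Pezzo surface $Y$, with $g\geq 1$, $F$ standard and $|\undl r|>0$. There is a sequence of $g$ real surgeries, along spheres $S_1,\ldots,S_g$, which turns $Y$ into a surface $X$ and $L$ into a single component $L'$, such that
$$
W_{Y,\undl L,F}(d,\undl r)=\sum_{k_1,\ldots,k_g\geq1}\ \prod_{i=1}^g(-1)^{k_i-1}k_i^2\cdot
W_{X,L',F}\Big(d-\sum_{i=1}^gk_i[S_i],\ |\undl r|-g\Big).
$$
If $L_1,\ldots,L_g$ are spheres, one can take $S_i=L_i$.
\end{thm}

\begin{cor}\label{cor:van}
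Suppose that $g\geq1$, $L\neq\rb Y$ and $F=[\rb Y\setminus L]$. If $|\undl r|\geq g+2$, then $W_{Y,\undl L,F}(d,\undl r)=0$. If $|\undl r|=g+1$, then $(-1)^{p_a(d)-g}W_{Y,\undl L,F}(d,\undl r)\geq0$, where $p_a(d)$ is the arithmetic genus.
\end{cor}

\begin{rem}
Admissible data with $g\geq1$ and $|\undl r|=0$ exist only for $g=1$, on the two deformation classes whose real part is disconnected and has no spherical component. The genus zero side would then have $-1$ real points, and we obtain no reduction in this case. We also do not treat the symplectic setting, where the existence of the invariants is left as a hypothesis in \cite{bru1}.
\end{rem}

The proof combines three earlier ideas. We specialize one point to the quadric of a degeneration, as in \cite{bp,ding}. We do this for a degeneration which merges two components, as in \cite{shu,bru2}. The curves tangent to the double curve then cancel in pairs, as in Shustin's genus one argument.

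\section{Real surgeries and enumeration of curves}

\subsection{Nodal degenerations and bridges}\label{sec:deg}
Let $Y\xrightarrow{S}X$, where $S$ is a component or a bridge. Let $Z$ be the minimal resolution of the nodal fiber, and $E$ its exceptional curve. Then $(Z,E)$ is a \textit{nodal del Pezzo pair}: $c_1^2>0$, $E$ is a $(-2)$-curve, and $c_1$ is positive on all other irreducible curves.

The base changes $\lambda=\pm t^2$, followed by a blow-up, give two real families $\yl$ and $\xl$ over a disk. Their fibers over $t>0$ are deformation equivalent to $Y$ and $X$ respectively. Both have central fiber $Z\cup_EQ$, where $Q$ is a smooth quadric and $E$ is a plane section of $Q$. Denote by $l_1,l_2$ the classes of lines in $Q$. We use the following facts, see \cite[Section 4.2]{iks2} and \cite[Section 2]{bru1}.
\begin{itemize}
\item The real structure on $Z$ is the same in both families, and $Z$ is a real deformation of $X$. The manifolds $Y\setminus S$, $X\setminus S$ and $Z\setminus E$ are equivariantly diffeomorphic.
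\item In $\yl$ we have $\rb Q=S^2$, and conjugation exchanges the rulings of $Q$. In $\xl$ it preserves each ruling.
\item If $S$ is a component, then $\rb E=\emptyset$, and in $\yl$ the sphere $\rb Q$ deforms to $S$. If $S$ is a bridge between $A$ and $B$, then $\rb E$ is a circle separating $A\#B$. In $\yl$, one hemisphere of $\rb Q\setminus\rb E$ then deforms into $A$ and the other into $B$.
\item A $\tau_Y$-anti-invariant class $d$ is orthogonal to $[S]=l_1-l_2$. We also view it as a class on $Z$ orthogonal to $[E]$. The class $d-k[S]$ splits as $d-j[E]$ on $Z$ and $(j-k)l_1+(j+k)l_2$ on $Q$, with $j\in\zb$.
\end{itemize}

The next lemma explains how $F$ passes from $Y$ to $X$. Its homology groups have coefficients in $\zb/2\zb$.

\begin{lem}\label{lem:F}
Suppose that $S=L_g$, or that $S$ is a bridge between $L_{g-1}$ and $L_g$ and $F\cdot[S]=0$. Then $F$ comes from a unique class in $H_2(Y\setminus(L\cup S))$, and this class is invariant. It therefore defines an invariant class, still denoted by $F$, in the complement of the corresponding components of $\rb X$ or $\rb Z$.
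\end{lem}

\begin{proof}
Only the bridge case needs a proof. Put $U=Y\setminus L$, and consider the exact sequence
$$
H_3(U)\to H_1(S\cap U)\to H_2(U\setminus S)\to H_2(U)\to H_0(S\cap U).
$$
The last map is intersection with $S$. The boundary of a tubular neighborhood of $L_g$ meets the cylinder $S\cap U$ in one essential circle, so the first map is onto. Hence the lift exists and is unique, and uniqueness gives invariance.
\end{proof}

A real del Pezzo surface with non-empty real part is determined up to deformation by its degree and the topology of its real part \cite[Section 17.3]{dik}. By the same classification, those with disconnected real part are, up to deformation, real blow-ups of the following minimal ones:
$$
2S^2\ \ (\text{degree }4),\qquad 3S^2,\ 4S^2\ \ (\text{degree }2),\qquad \rb P^2\sqcup4S^2\ \ (\text{degree }1).
$$
In particular, all components but at most one are spheres, unless $\rb Y$ is $2\rb P^2$ (degree $2$) or $\rb P^2\sqcup(\rb P^2\#\rb P^2)$ (degree $1$).

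\begin{lem}\label{lem:exist}
Let $Y$ be a real del Pezzo surface with disconnected real part.
\begin{enumerate}
\item There is a real surgery along each spherical component of $\rb Y$.
\item If $\rb Y\neq\rb P^2\sqcup4S^2$, any two components are joined by a bridge. If $\rb Y=\rb P^2\sqcup4S^2$, there are bridges joining the four spheres in a cycle, and a bridge joining $\rb P^2$ to a sphere.
\end{enumerate}
\end{lem}

\begin{proof}
A nodal degeneration can be blown up along general real sections or pairs of conjugate sections, as long as the degree stays positive. So it suffices to treat the four minimal types. The nodes of a del Pezzo surface can be smoothed independently \cite[Proposition 3.1]{hp}. Thus, if $Y$ is a real smoothing of a surface with several nodes, each real node gives a surgery of $Y$.

In degree $4$, take the surfaces $x_0x_1=x_4^2=\pm(x_2^2+x_3^2)$. With the sign $-$, the real part consists of two isolated nodes, which gives (1). With the sign $+$, it consists of two spheres touching at two nodes, which gives (2).

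In degree $2$, let $q_1,q_2$ be real conics with four real common points. The real part of $w^2=-q_1^2-q_2^2$ consists of four isolated nodes. Smoothing three or four of them into spheres gives (1). Next take four general real lines, and the surface $w^2=\pm\ell_1\ell_2\ell_3\ell_4$ with right-hand side positive on the four triangles. Its real part consists of four spheres, any two of which touch at a node. Separating them at all six nodes gives $4S^2$. Joining them at one node and separating them at the others gives $3S^2$. This proves (2).

In degree $1$, the real part of
$$
w^2=y\,\big(y-(x-1)(x-2)\big)\big(y-2(x+1)(x+2)\big)
$$
consists of a cycle of four spheres, touching over $x=\pm1,\pm2$, and of a projective plane touching two of them. This gives (2).

For (1) in degree $1$, write $Y$ as $w^2=G(x,y)=y^3+p(x)y+q(x)$, with $G$ general. The spheres lie over four disks in $\{G\geq0\}$, which project to disjoint arcs of $\rb P^1$. To contract the first one, choose interior points $(x_i,y_i)$ of the other three. Take a large $\Lambda$, and then a positive binary sextic $H$ close to $\prod_{i=2}^4(x-x_i)^2$. Then $G-\Lambda H$ is negative on the first disk and positive at the three chosen points. So the family $w^2=G-\mu H$, $0\leq\mu\leq\Lambda$, meets the discriminant. Since $G$ is general, it does so transversally, at surfaces with one node.

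The region $\{G\geq\mu H\}$ shrinks as $\mu$ grows. At the first crossing, one of its components therefore disappears, splits in two, or acquires a hole. The last two events increase the total mod $2$ Betti number of the real part. This is impossible, since that number already equals the Smith--Thom bound $11$. So a disk disappears, and it can only be the first one.
\end{proof}

\subsection{Higher genus Welschinger invariants}\label{sec:inv}
Let $d\in H_2(Y;\zb)$ be anti-invariant. For a component $G$ of $\rb Y$, let $l_{G,d}\in H_1(G;\zb/2\zb)$ be the class cut out on $G$ by a real divisor of class $d$. We regard $l_{G,d}^2$ as an element of $\{0,1\}$. For $g\geq0$, the data $(\undl L,F,d,\undl r)$ are \textit{admissible} if
\begin{itemize}
\item $l_{G,d}=0$ for every $G\not\subset L$, and $r_i\equiv l_{L_i,d}^2+1 \pmod 2$ for every $i$;
\item $c_1\cdot d>0$ and $c_1\cdot d\geq g+1-\sum_i l_{L_i,d}^2$;
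\item $c_1\cdot d+g-1-|\undl r|$ is even and non-negative.
\end{itemize}
In particular, $r_i$ is odd when $L_i$ is a sphere.

Take $Y$ general in its deformation class. Choose a general configuration $\undl x$ of $c_1\cdot d+g-1$ points, made of $r_i$ points on each $L_i$ and of pairs of conjugate points. There are finitely many real reduced irreducible curves of genus $g$ and class $d$ through $\undl x$, and their normalizations $f:\Sigma\to Y$ are immersions. The first condition forces a component of $\rb\Sigma$ into each $L_i$. By Harnack's bound there are no others, and $\Sigma\setminus\rb\Sigma$ consists of two open halves $\Sigma^\pm$. Put
$$
w(f)=(-1)^{f(\Sigma^+)\cdot L+f(\Sigma^+)\cdot F},\qquad W_{Y,\undl L,F}(d,\undl r)=\sum_fw(f).
$$
For a nodal curve and a component $G$, the number $f(\Sigma^+)\cdot G$ counts the solitary nodes on $G$ modulo $2$. We use the same language for any immersed curve, counting with multiplicities.

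The number $W_{Y,\undl L,F}(d,\undl r)$ is independent of $\undl x$ and invariant under real deformations. This is proved in \cite{iks1} for $g=0$ and $d^2\geq-1$, and in \cite{shu} for $g\geq1$ and $d$ big and nef with $p_a(d)\geq g$. In all other cases there are no curves to count.

\subsection{Curves on nodal del Pezzo pairs}
If $Z$ has degree $1$, the class $c_1-[E]$ is represented by a $(-1)$-curve $E'$. We always take $Z$ general, so that $E'$ is transverse to $E$.

Let $f:\Sigma\to Z$ be the normalization of an irreducible curve other than $E$, and write $f^*E=\sum_{i=1}^\ell s_i\xi_i$. We call the $\xi_i$ the \textit{contact points}, and $e=\sum(s_i-1)$ the \textit{excess}.

\begin{lem}\label{lem:dim}
Let $V$ be an irreducible family of such curves, of class $D$, genus $h$ and excess $e$.
\begin{enumerate}
\item $\dim V\leq c_1\cdot D+h-1-e$.
\item Suppose that equality holds, that $e\leq1$, and that $D=d-j[E]$ with $d\cdot[E]=0$. If $h=0$, suppose also that $e=0$ and $j\geq1$. Then a general member of $V$ is an immersion outside $f^{-1}(E)$, and its contact points have distinct images.
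\end{enumerate}
\end{lem}

\begin{proof}
By Riemann--Roch, $c_1-[E]$ is effective. So if $(c_1-[E])\cdot D<0$, the curve is a $(-1)$-curve with $D\cdot[E]\geq2$. Then $(D+[E])^2\geq1$ and $c_1\cdot(D+[E])=1$. By the Hodge index theorem, $Z$ has degree $1$ and the curve is $E'$, for which the lemma is clear. We may therefore assume that $D\cdot[E]\leq c_1\cdot D$. Then
$$
c:=c_1\cdot D-e=(c_1-[E])\cdot D+\ell\geq1 .
$$

Let $f$ be general in $V$, and let $\nl$ be the cokernel of $T_\Sigma(-\sum\xi_i)\to f^*T_Z(-\log E)$. This sheaf has degree $2h-2+c$. Its torsion is supported at the critical points of $f$ outside $f^{-1}(E)$. The tangent space $T_fV$ injects into $H^0(\nl/\mathrm{torsion})$, see \cite[Section 2]{ch}. Now $\nl/\mathrm{torsion}$ is a subsheaf of the line bundle $\det\nl$, which is non-special and has $c+h-1$ independent sections. This proves (1).

Assume equality. If $c\geq2$, then $\det\nl$ has no base point, so $\nl$ has no torsion and $T_fV=H^0(\nl)$. The derivative of $f(\xi_i)\in E$ along $V$ is the evaluation of sections of $\nl$ at $\xi_i$. If $c\geq3$, then $\nl$ separates points, so the $f(\xi_i)$ are distinct.

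It remains to treat $c\leq2$, so that $c_1\cdot d\leq3$. If $j=0$, there are no contact points and $h\geq1$. Either $c=2$ and we are done, or $c=1$, in which case $D=c_1$ by the Hodge index theorem and the curve is smooth.

If $j\geq1$, the inequality $2j\leq c_1\cdot d$ gives $j=1$ and $c_1\cdot d\in\{2,3\}$. When $c_1\cdot d=3$, we have $e=1$ and $c=2$, and there is only one contact point. When $c_1\cdot d=2$, the Hodge index theorem gives $p_a(D)=d^2/2-1\leq1$, with equality only for $c_1^2=1$ and $d=2c_1$. So the curve is smooth, unless $h=0$, $c=2$ and $D=c_1+[E']$.

In this last case, contracting $E'$ gives a del Pezzo surface of degree $2$. The system $|D|$ presents it as a double plane branched along a smooth quartic, and maps $E$ to a line. The rational members of $|D|$ are preimages of tangent lines, and are singular over the point of tangency. For a general tangent, this point is not on the image of $E$.
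\end{proof}

In the situation of (2), a member of $V$ passing through $\dim V$ general points $\undl x$ is general in $V$. By generic smoothness of the evaluation map, it satisfies
\begin{equation}\label{eq:reg}
H^0(\nl(-\undl x))=H^1(\nl(-\undl x))=0 .
\end{equation}
Real configurations are Zariski dense, so all this applies to general real configurations.

\section{Genus decreasing formulas}

Let $Y\xrightarrow{S}X$ be as in Section \ref{sec:deg}, and let $d$ be a $\tau_Y$-anti-invariant class with $c_1\cdot d>0$. In $\xl$ or $\yl$, we count curves of genus $h$ through a conjugation-invariant set $\undl x(t)$ of $n=c_1\cdot d+h-1$ sections disjoint from $E$. The degeneration and the sections are taken general, so that the fibers over small $t>0$ compute the invariants.

We use two results of J.~Li \cite{li1,li2}.
\begin{itemize}
\item[(L1)] After a base change, a family of such curves converges to a stable map $\bar f:\bar C\to Z\cup R_1\cup\cdots\cup R_\nu\cup Q$, where $\nu\geq0$ and the $R_i\cong\mathbb F_2$ are ruled over $E$. The preimage of each double curve consists of nodes joining its two sides, with equal contact orders.
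\item[(L2)] Suppose that $\nu=0$, that all nodes lie over $E$, and that $\bar f$ has no automorphisms and is an immersion away from $E$. Suppose also that its logarithmic normal bundle, twisted down by the marked points, has no cohomology. Then the deformations of $\bar f$ through the sections form the germ $\{\sigma_1^{s_1}=\cdots=\sigma_\ell^{s_\ell}=t\}$, where the $s_i$ are the contact orders. Near the $i$-th node the source is $uv=\sigma_i$ and the target is $xy=t$. The map is given by $x=\alpha u^{s_i}$, $y=\beta v^{s_i}$, with $\alpha,\beta$ units.
\end{itemize}

Part (1) of the next proposition is the Abramovich--Bertram--Vakil correspondence. Part (2) is a real form of \cite[Proposition 3.7]{bp} and of its higher genus version in \cite[Section 3]{ding}. We prove both, since we need degree $1$ and the case $\rb E\neq\emptyset$.

\begin{prop}\label{prop:limit}
\begin{enumerate}
\item Suppose that $\undl x(0)\subset Z$, and that $h\geq1$ or $k\neq0$. The limits of the curves of class $d-k[S]$ are obtained as follows. Take an irreducible curve $C\subset Z$ of genus $h$ and class $d-j[E]$ through $\undl x(0)$. It has $2j$ simple contact points. Attach a line of $Q$ at each of them, $j+k$ of these lines having class $l_2$. Each such map is the limit of exactly one curve.
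\item In $\yl$, consider admissible data with $h=g\geq1$. Suppose that $\undl x(0)$ consists of a point $p\in\rb Q$ and of $n-1$ points of $Z$. A limit of real curves of class $d$ consists of a real irreducible curve $C\subset Z$ through these $n-1$ points, a smooth real conic $\Gamma\subset Q$ through $p$, and a line at each contact point of $C$ not used by $\Gamma$. Moreover, one of the following holds:
\begin{enumerate}
\item $C$ has genus $g-1$ and excess $0$, and $\Gamma$ is attached at two contact points;
\item $C$ has genus $g$ and excess $1$, and $\Gamma$ is tangent to $E$ and attached at the double contact point, which is real.
\end{enumerate}
Each map of type (a) is the limit of exactly one curve, and each map of type (b) of exactly two.
\end{enumerate}
In all cases $C$ satisfies the conclusion of Lemma \ref{lem:dim}(2).
\end{prop}

\begin{proof}
Put $\epsilon=0$ in (1) and $\epsilon=1$ in (2). Let $\sum_{i=1}^N\mu_iD_i$ be the image cycle of $\bar f$ in $Z$, and let $h_i$ and $e_i$ be the genus and the excess of $D_i$. This cycle has class $d-j[E]$ for some $j$, so $\sum\mu_i\,c_1\cdot D_i=c_1\cdot d$. It contains $n-\epsilon$ general points. Lemma \ref{lem:dim}(1) therefore gives
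\begin{equation}\label{eq:count}
(N-1)+\Big(h-\sum h_i\Big)+\sum(\mu_i-1)\,c_1\cdot D_i+\sum e_i\leq\epsilon ,
\end{equation}
where all four terms are non-negative.

Suppose that $\mu_1>1$. Then $\epsilon=N=1$, $c_1\cdot D_1=1$ and $h_1=h\geq1$. By the Hodge index theorem $D_1$ is anticanonical, so it is disjoint from $E$. This is impossible, because $\bar C$ is connected and its image contains $p$. Hence all $\mu_i=1$.

Call a \textit{tail} a connected component of the closure of $\bar C\setminus\bar f^{-1}(Z)$. For a tail $T$, let $\ell_T$ be the number of nodes attaching it to the rest of $\bar C$, and let $\deg T$ be the sum of their contact orders. Counting loops in the dual graph gives
$$
\sum_T(\ell_T-1)\leq(N-1)+\Big(h-\sum h_i\Big).
$$
Together with \eqref{eq:count}, this yields
\begin{equation}\label{eq:tails}
\sum_T(\deg T-1)\leq\epsilon .
\end{equation}
A curve of degree $a$ over $E$ in some $R_i$ meets the section facing $Z$ in $2a$ more points than the section facing $Q$. So $\deg T$ exceeds the degree of the part of $T$ in $Q$ by an even non-negative number. This number is zero only if the components of $T$ in the $R_i$ map into fibers. In particular, the part in $Q$ of a tail of degree $1$ is a line.

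In (1), we conclude that $N=1$, $h_1=h$, $e_1=0$, and that all tails have degree $1$.

In (2), the tail $T_p$ containing the marked point over $p$ is real. Since conjugation exchanges the rulings, its part in $Q$ has degree at least $2$. So all the inequalities above are equalities, $\deg T_p=2$, and the other tails have degree $1$. Equality in \eqref{eq:count} leaves finitely many possibilities for the $D_i$, independently of $p$. As $p$ is general, no line of $Q$ through $p$ meets $E$ on one of these curves. Hence the part of $T_p$ in $Q$ is a smooth conic $\Gamma$. Exactly one term of \eqref{eq:count} equals $1$. So we are in case (a), or in case (b), or $N=2$.

Suppose that $N=2$. Then the dual graph is a tree, and $T_p$ has genus zero and joins $D_1$ to $D_2$. If conjugation exchanges $D_1$ and $D_2$, then $\rb\bar C\subset T_p$. The normalizations of the nearby real curves then have a connected real part, whereas they must have $g+1\geq2$ real components. If $D_1$ is real, its contact point with $T_p$ is real. Its other contact points are not, because $Q$ contains no real line. So the real part of the normalization of $D_1$ crosses $\rb E$ exactly once. This is impossible, since $\rb E$ is empty or separating.

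In the remaining cases, Lemma \ref{lem:dim}(2) applies to $C=D_1$. The components found so far account for the whole genus. Stability then excludes contracted components. Moreover, any component in some $R_i$ is a rational cover of a fiber, totally ramified at both ends, so stability also gives $\nu=0$.

Conversely, consider a map as in the statement. Its logarithmic normal bundle, twisted down by the marked points, has no cohomology on $C$, by \eqref{eq:reg}. On each line and on $\Gamma$, it becomes $\mathcal O(-1)$ after a further twist by the attaching nodes. So it has no cohomology on $\bar C$, and (L2) gives the number of smoothings.
\end{proof}

A unique smoothing is real if and only if its limit is real. Maps of type (b) occur only for bridges, and they are handled by the following lemma.

\begin{lem}\label{lem:tan}
Suppose that a map of type (b) has a real smoothing over a small $t>0$. Then both smoothings are real, and their numbers of solitary nodes near the point of tangency have opposite parities.
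\end{lem}

\begin{proof}
Choose real coordinates $(x,y,z)$ on $\yl$ with $t=xy$. After absorbing the units of (L2) into real coordinates $u,v$, we have
$$
uv=\sigma,\qquad x=\pm u^2,\qquad y=\pm v^2,\qquad z=z(u,v),\qquad t=\pm\sigma^2 .
$$
The two smoothings correspond to $\sigma$ and $-\sigma$, so they are real simultaneously.

Let $\sigma\neq0$ be real. A non-real point $(u,v)$ can have a real image only if $u$ and $v$ are purely imaginary. So the solitary nodes in question are the zeros of
$$
\psi(a,b)=\operatorname{Im}z(ia,ib)
$$
on the arc $\{ab=-\sigma,\ 0<a\leq\eta,\ |b|\leq\eta\}$, where $\eta>0$ is small and fixed. The function $\psi$ is odd. Also $\psi(\eta,0)\neq0$ and $\psi(0,\eta)\neq0$, since neither branch of $\bar f$ is a double cover of its image. The arc starts near $(\eta,0)$. It ends near $(0,\eta)$ or near $(0,-\eta)$, according to the sign of $\sigma$. As $\psi(0,-\eta)=-\psi(0,\eta)$, the parity of the number of zeros changes with this sign.
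\end{proof}

We now compare the invariants of $Y$ and $X$. Parts (2) and (3) below are the higher genus forms of formulas from \cite{iks2,bru1,bru2}.

\begin{prop}\label{prop:surg}
Let $Y\xrightarrow{S}X$, and let $(\undl L,F,d,\undl r)$ be admissible on $Y$ with $g\geq1$.
\begin{enumerate}
\item Formula \eqref{eq:gdf} holds if $S=L_g$ and $r_g=1$. It also holds, with $\undl L'=(L_0,\ldots,L_{g-2},L_{g-1}\#L_g)$, if $S$ is a bridge between $L_{g-1}$ and $L_g$, $F\cdot[S]=0$ and $r_{g-1}+r_g\geq1$.
\item Let $S$ be a component of $\rb Y\setminus L$, and let $F=F'+\kappa[S]$, where $\kappa\in\{0,1\}$ and $F'$ is a sum of other components. Then
$$
W_{Y,\undl L,F}(d,\undl r)=\sum_{k\in\zb}(-1)^{\kappa k}\,W_{X,\undl L,F'}(d-k[S],\undl r).
$$
\item Let $S$ be a bridge between $L_g$ and a component $G\not\subset L$, and put $\undl L''=(L_0,\ldots,L_{g-1},L_g\#G)$. Then
$$
W_{Y,\undl L,[\rb Y\setminus L]}(d,\undl r)=\sum_{k\in\zb}(-1)^{k}\,W_{X,\undl L'',[\rb X\setminus L'']}(d-k[S],\undl r).
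$$
\end{enumerate}
\end{prop}

\begin{proof}
We first check that the data on the right-hand sides are admissible. Since $\rb E$ is empty or separating, subtracting $k[S]$ does not change the classes $l_{G,d}$. Their squares add modulo $2$ under connected sum, which gives the parity conditions. The sum $\sum l_{L_i,d}^2$ can drop only when two non-spherical components merge. The new genus is then $0$, and the required inequality follows from $c_1\cdot d>0$.

Let $h$ be the genus on the right-hand side, so $h=g-1$ in (1) and $h=g$ otherwise. Write $W_X(k)$ for the invariant of the class $d-k[S]$ occurring there. Specialize the points of $Y$ to general points of $Z$, except that in (1) one real point of $L_{g-1}\cup L_g$ goes to $p\in\rb Q$. When $S=L_g$, this is the point on $S$. The resulting configuration in $Z$ is also the limit of a configuration computing the numbers $W_X(k)$.

Let $\mathcal C$ be the set of real irreducible curves of genus $h$ in $Z$ through this configuration, of class $d-j[E]$. Here $j\geq1$ in (1), and $j\geq0$ otherwise. Give each $C\in\mathcal C$ the sign $w(C)$ defined by the data on $X$. If $C$ has $2a$ real contact points and $b$ pairs of conjugate ones, so that $a+b=j$, put
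$$
P_C(x)=(x+2)^ax^b,\qquad P(x)=\sum_{C\in\mathcal C}w(C)P_C(x).
$$

Consider a real smoothing of one of the maps of Proposition \ref{prop:limit}. Away from $E$ it is $C^1$-close to an immersion. Near a simple contact point it has no solitary node: either this point has a non-real image, or it is real and the smoothing is embedded there. When $F$ is transferred by Lemma \ref{lem:F}, it is supported in $Z\setminus E$, where a half of the smoothing converges to a half of $C$. So the sign of the smoothing is $w(C)$, corrected by the solitary nodes of $\bar f$ in $\rb Q\setminus E$ and, in type (b), by those of Lemma \ref{lem:tan}.

\smallskip
\textit{The count on $X$.} In $\xl$, both lines through a real point of $E$ are real. Two conjugate non-real lines belong to the same ruling, so they are disjoint and create no solitary node. Give a line of class $l_2$ the weight $q^{1/2}$, and a line of class $l_1$ the weight $q^{-1/2}$. The real ways of attaching lines to $C$ then have generating function
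$$
(q^{1/2}+q^{-1/2})^{2a}(q+q^{-1})^b=P_C(q+q^{-1}).
$$
By Proposition \ref{prop:limit}(1),
\begin{equation}\label{eq:X}
W_X(k)=\text{the coefficient of $q^k$ in }P(q+q^{-1}).
\end{equation}
This holds for $k\neq0$ in (1), and for all $k$ in (2) and (3).

\smallskip
\textit{The count on $Y$.} In $\yl$ there is no real line. At a pair of conjugate contact points, one can attach conjugate lines in two ways. Each way produces exactly one solitary node in $\rb Q$.

In (2) we have $a=0$, and $C$ contributes $w(C)\big((-1)^\kappa2\big)^b$. In (3), $C$ contributes $w(C)(-2)^b$ if $a=0$, and nothing otherwise. So the left-hand sides equal $P((-1)^\kappa2)$ and $P(-2)$ respectively, and \eqref{eq:X} gives the result.

In (1) we apply Proposition \ref{prop:limit}(2). All real points of $Y$ near $Q$ belong to $L$. By Lemma \ref{lem:tan}, the maps of type (b) therefore contribute zero. A real map of type (a) is determined by a curve $C\in\mathcal C$, a conjugation-invariant pair of its contact points, and the choice of lines. Indeed, $\Gamma$ is the plane section through $p$ and this pair. All other contact points must be non-real. Hence $C$ contributes $w(C)$ times
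$$
b(-2)^{b-1}\ \text{ if }a=0,\qquad (-2)^b\ \text{ if }a=1,\qquad 0\ \text{ if }a\geq2 .
$$
In all three cases this factor equals $P_C'(-2)$. Therefore
$$
W_{Y,\undl L,F}(d,\undl r)=P'(-2).
$$
The derivative of $q^k+q^{-k}$ with respect to $x=q+q^{-1}$ is $k(q^k-q^{-k})/(q-q^{-1})$. Its value at $q=-1$ is $(-1)^{k-1}k^2$. Formula \eqref{eq:gdf} now follows from \eqref{eq:X}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
(1) The statement is trivial for $g=0$. We include this case and use induction on the number of components of $\rb Y$. Let $g\geq1$. If some spherical component is not contained in $L$, we remove it by Lemma \ref{lem:exist}(1), and conclude by Proposition \ref{prop:surg}(2) and induction.

Suppose now that $L$ contains all spherical components. If $\rb Y$ has at least three components, then by Lemma \ref{lem:exist}(2) two spheres are joined by a bridge. Number them $L_{g-1}$ and $L_g$; then $r_{g-1}+r_g\geq2$. If $\rb Y$ has two components, they are $L_0$ and $L_1$, and they are joined by a bridge. In that case we may assume $r_0+r_1\geq1$, since otherwise $\undl r$ is unique. In both cases the standard class $F$ is disjoint from the bridge. Proposition \ref{prop:surg}(1) expresses the invariant through invariants of $X$ with $|\undl r|-1$ real points, and induction applies.

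(2) We may assume that $L\neq\rb Y$. Then $\rb Y$ has at least three components, and at most one of them is not a sphere. Let $A\subset L$ and $G\not\subset L$ be components joined by a bridge, with $l_{A,d}=0$. Replacing $A$ by $G$ gives admissible data with the same $\undl r$. The right-hand side of Proposition \ref{prop:surg}(3) does not change, so neither does the invariant.

If all the classes $l_{G,d}$ vanish, any two choices of $g+1$ components are related by such moves, because the graph of bridges is connected. Otherwise the non-spherical component belongs to every admissible choice, and we use the connectedness of the graph of bridges between spheres. Together with (1), this proves (2).

(3) Let $Y_1$ and $Y_2$ be two such blow-ups, with their homology groups identified in the obvious way. If $\rb Y_0$ has two components, call them $A$ and $B$. Otherwise $Y_0$ has degree at most $2$, so at most one point is blown up. We may then assume that $Y_0$ has degree $2$, and that this point lies on distinct components $A$ for $Y_1$ and $B$ for $Y_2$. By (2), we may choose for both surfaces the same list of components, containing $A$ and $B$.

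A bridge between $A$ and $B$ gives a surgery $Y_0\to X_0$, and hence surgeries $Y_i\to X_i$. The surfaces $X_1$ and $X_2$ are related by moving blown-up points within $A\#B$, a deformation which respects the identification of homology. At least one real point constraint lies on $A\cup B$. So Proposition \ref{prop:surg}(1), together with part (1), gives the same expression for both invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gdf}]
The case $r_g=1$ is contained in Proposition \ref{prop:surg}(1). The other cases reduce to it by the equality
$$
W_{Y,\undl L,F}(d,\undl r)=W_{Y,\undl L,F}\big(d,(r_0,\ldots,r_{g-2},r_{g-1}+r_g-1,1)\big).
$$
For standard $F$, this equality is Theorem \ref{thm:indep}(1). If $F$ is orthogonal to a bridge between $L_{g-1}$ and $L_g$, it follows by applying Proposition \ref{prop:surg}(1) to this bridge, since the right-hand side there depends only on the sum $r_{g-1}+r_g$.
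\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
If at most one $L_i$ is not a sphere, renumber so that $L_1,\ldots,L_g$ are spheres. Remove them one at a time by Lemma \ref{lem:exist}(1), and apply Theorem \ref{thm:gdf} at each step. Otherwise $g=1$ and $\rb Y=L_0\sqcup L_1$. Then take for $S_1$ a bridge between $L_0$ and $L_1$, and apply Proposition \ref{prop:surg}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:van}]
In Theorem \ref{thm:zero}, the real part of $X$ is now disconnected, and $F=[\rb X\setminus L']$. For such data, \cite[Theorems 1.3 and 1.6]{bru2} state that the genus zero invariant of a class $D$ vanishes if there are at least two real points, and that its product with $(-1)^{p_a(D)}$ is non-negative if there is exactly one. Since $\rb Y$ has at least three components, we may take the $S_i$ to be components. Then $p_a(d-\sum k_i[S_i])=p_a(d)-\sum k_i^2$, and both claims follow term by term.
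\end{proof}

We end with two examples.

\begin{exa}
Let $Y$ be a cubic surface with $\undl L=(\rb P^2,S^2)$. Ding \cite{ding} finds $W_{Y,\undl L,0}(2c_1,(3,1))=16-4=12$, with one pair of conjugate points. Theorem \ref{thm:gdf} gives the same value for $\undl r=(1,3)$.

In degree $2$, with real part $(\rb P^2\#\rb P^2)\sqcup S^2$, Ding finds the values $12$ and $8$ for $d=2c_1$ and $|\undl r|=4$ and $2$. By Theorem \ref{thm:indep}(3), these are also the invariants of the surface with real part $2\rb P^2$, which has no spherical component. The value $12$ agrees with \cite[Table 1]{shu}.
\end{exa}

\begin{exa}\label{exa:sharp}
Let $Y$ have degree $4$ and $\rb Y=L_0\sqcup L_1=2S^2$. Let $d$ be the sum of $c_1$ and the class of a real conic, so that $c_1\cdot d=6$, $d^2=8$ and $p_a(d)=2$. Take $g=1$ and $r_0+r_1=6$. The curves to be counted are the real singular members of a pencil. By parity, this pencil has $r_i+1$ base points on $L_i$. Computing the Euler characteristic of $L_i$ blown up at these points, we see that the members with their node on $L_i$ contribute $r_i-1$ when $F=0$ (compare \cite[Section 3.1]{shu}). Thus $W_{Y,\undl L,0}(d,\undl r)=4$ for every $\undl r$.

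The boundary of an invariant tubular neighborhood of $L_1$ is the unit tangent bundle $\rb P^3$ of the sphere. Let $\phi$ be the generator of $H_2(\rb P^3;\zb/2\zb)$. It is an invariant class in $Y\setminus L$. The half $f(\Sigma^+)$ meets $\rb P^3$ in the tangent lift of the real branch, and in one essential circle for each solitary node on $L_1$. The tangent lift is essential for an embedded circle, and trivial for a figure eight. So $f(\Sigma^+)\cdot\phi$ is $1$ if the node lies on $L_0$, and $0$ if it lies on $L_1$. Hence
$$
W_{Y,\undl L,\phi}(d,\undl r)=r_1-r_0 .
$$
This takes the values $-4$, $0$, $4$ at $\undl r=(5,1)$, $(3,3)$, $(1,5)$, while the right-hand side of \eqref{eq:gdf} is the same in all three cases. So the formula fails for $F=\phi$ when $r_1>1$.

Note that $\phi$ meets every bridge between $L_0$ and $L_1$ once. Thus, for any $F$, exactly one of $F$ and $F+\phi$ is orthogonal to a given bridge. This orthogonality is also implicit in the independence statement of \cite[Section 3]{shu}, where $F$ is transported to the nodal surface.
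\end{exa}

\begin{thebibliography}{99}

\bibitem{ab} D. Abramovich and A. Bertram, \textit{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbb F_2$}, Contemp. Math. 276 (2001).

\bibitem{bru1} E. Brugall\'e, \textit{Surgery of real symplectic fourfolds and Welschinger invariants}, J. Singul. 17 (2018); arXiv:1601.05708.

\bibitem{bru2} E. Brugall\'e, \textit{On the invariance of Welschinger invariants}, Algebra i Analiz 32 (2020); arXiv:1811.06891.

\bibitem{bp} E. Brugall\'e and N. Puignau, \textit{On Welschinger invariants of symplectic $4$-manifolds}, Comment. Math. Helv. 90 (2015); arXiv:1406.5969.

\bibitem{ch} L. Caporaso and J. Harris, \textit{Counting plane curves of any genus}, Invent. Math. 131 (1998).

\bibitem{dik} A. Degtyarev, I. Itenberg and V. Kharlamov, \textit{Real Enriques surfaces}, Lecture Notes in Math. 1746, Springer, 2000.

\bibitem{ding} Y. Ding, \textit{Higher genus Welschinger invariants under real surgeries}, arXiv:1710.03603.

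\bibitem{hp} P. Hacking and Y. Prokhorov, \textit{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010).

\bibitem{iks2} I. Itenberg, V. Kharlamov and E. Shustin, \textit{Welschinger invariants of real del Pezzo surfaces of degree $\geq2$}, Internat. J. Math. 26 (2015); arXiv:1312.2921.

\bibitem{iks1} I. Itenberg, V. Kharlamov and E. Shustin, \textit{Welschinger invariants revisited}, in: Analysis meets geometry, Birkh\"auser, 2017; arXiv:1409.3966.

\bibitem{li1} J. Li, \textit{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001).

\bibitem{li2} J. Li, \textit{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).

\bibitem{shu} E. Shustin, \textit{On higher genus Welschinger invariants of del Pezzo surfaces}, Int. Math. Res. Not. 2015, no. 16, 6907--6940; arXiv:1404.1628.

\bibitem{vak} R. Vakil, \textit{Counting curves on rational surfaces}, Manuscripta Math. 102 (2000).

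\bibitem{wel} J.-Y. Welschinger, \textit{Invariants of real symplectic $4$-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005).

\end{thebibliography}

\end{document}
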